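\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\su}{su}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Congruences for mixed mock modular forms]{Congruences for mixed mock modular forms and strongly unimodal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

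\begin{abstract}
We prove that, modulo any odd prime, a sum of products of modular forms and mock theta functions determines its shadow. It follows that every congruence for the coefficients of such a mixed mock modular form forces congruences for its modular factors. As an application, we show that the number of strongly unimodal sequences satisfies no congruence modulo any odd prime on any arithmetic progression. We also show that a large class of mixed mock modular forms have only finitely many congruences of Ramanujan's type.
\end{abstract}

\maketitle

\section{Introduction}

Andrews \cite{And08} discovered that the smallest parts function satisfies
\[
\spt(5n+4)\equiv0\pmod5,\quad \spt(7n+5)\equiv0\pmod7,\quad \spt(13n+6)\equiv0\pmod{13}.
\]
We call a congruence $a(\ell n+b)\equiv0\pmod\ell$, with $\ell$ prime, a \emph{Ramanujan congruence}. Working with the mock modular form of weight $3/2$ attached to $\spt$, Ahlgren and Kim \cite{AK} proved that the primes at which $\spt$ has a congruence like those of Andrews have density zero. Rolen \cite{Rol1,Rol2} has now shown that there are no further Ramanujan congruences for $\spt$, and Wang \cite{Wang} has proved a finiteness theorem for general mock theta functions.

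On progressions $An+B$ of arbitrary modulus, congruences are plentiful. By work of Treneer \cite{Tre}, a weakly holomorphic modular form with integer coefficients has them modulo every odd prime not dividing its level. Restrictions on where they can lie were found by Radu \cite{Radu} and, for mock theta functions, in \cite{AK15,Ande}.

The usual way to study a mock theta function modulo $\ell$ is to remove its non-holomorphic part, which is supported on finitely many square classes, and to appeal to the theory of modular forms. Beckwith, Raum and Richter \cite{BRR} used holomorphic projection to reach progressions on which this part survives. Neither method applies to a general \emph{mixed} mock modular form, by which we mean a sum of products of modular forms and mock theta functions. The non-holomorphic part of such a form typically meets every progression.

A basic example comes from the number $\su(n)$ of strongly unimodal sequences
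\[
0<a_1<\dots<a_j>\dots>a_m>0,\qquad a_1+\dots+a_m=n,
\]
whose generating function is
\[
\sum_{n\ge1}\su(n)q^n=\sum_{n\ge0}(-q;q)_n^2\,q^{n+1}=q+q^2+3q^3+4q^4+6q^5+\cdots.
\]
Here and below $q:=e^{2\pi iz}$ and $y:=\operatorname{Im}z$.

Our main result is that the non-holomorphic part of a mixed mock modular form can be read off from its reduction modulo $\ell$. We need some notation. For a periodic function $\psi$ on $\Z$, odd if $\kappa=1/2$ and even if $\kappa=3/2$, put
\[
R_\psi(z):=\begin{cases}
\displaystyle\frac1{\sqrt\pi}\sum_{t\ge1}\psi(t)\,\Gamma\big(\tfrac12,4\pi t^2y\big)q^{-t^2}&\text{if }\kappa=\frac12,\\[3ex]
\displaystyle\frac{\psi(0)}{4\pi\sqrt y}+\frac1{2\sqrt\pi}\sum_{t\ge1}t\,\psi(t)\,\Gamma\big(-\tfrac12,4\pi t^2y\big)q^{-t^2}&\text{if }\kappa=\frac32.
\end{cases}
\]
A \emph{mock theta function} of weight $\kappa$ is a Laurent series $M$ in $q$ such that $M(z)+\sum_dR_{\psi_d}(dz)$ is a harmonic weak Maass form of weight $\kappa$ on some $\Gamma_1(N)$, where $d$ runs over finitely many squarefree positive integers (see \cite{Zag,Zwe}). We record its shadow by the numbers
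\[
\sigma_M(dt^2):=t^{\kappa-\frac12}\psi_d(t)\qquad(d\text{ squarefree},\ t\ge1),
\]
with $\psi_d=0$ for those $d$ which do not occur.

Unless we say otherwise, modular forms are weakly holomorphic, of integral or half-integral weight, on some $\Gamma_1(N)$. Fix a prime of $\ov{\mathbb Q}$ above $\ell$, and denote reduction modulo this prime by a bar. A series is \emph{$\ell$-integral} if its coefficients lie in a number field and are integral at this prime. For a mock theta function we ask the same of the values of the $\psi_d$. Let $j$ be the modular invariant.

\begin{theorem}\label{thm:main}
Suppose that $\ell$ is an odd prime. Let $M_1,\dots,M_h$ be $\ell$-integral mock theta functions of one weight, let $g_1,\dots,g_h$ be $\ell$-integral modular forms of one weight, and put $\Phi:=\sum g_iM_i$. If $\Phi$ is congruent to a modular form, or more generally if $\ov\Phi$ is algebraic over $\F_\ell(\ov j)$, then
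\[
\sum_{i=1}^h\ov{\sigma_{M_i}(n)}\;\ov{g_i}=0\qquad\text{for all }n\ge1.
\]
\end{theorem}

No condition is placed on the levels or on the poles. In particular, mock theta functions of one weight whose shadows are linearly independent modulo $\ell$ satisfy no linear relation modulo $\ell$ whose coefficients are modular forms of a common weight. The case $h=1$ concerns a conjecture of Ono, studied by Olivetto \cite{Oli}, that a mock theta function is congruent to a modular form for only a few primes. That case is short (Lemma~\ref{lem:pure}), and the difficulty lies in allowing several non-constant $g_i$.

Define the sieve operators
\[
\Big(\sum a(n)q^n\Big)\Big|S_{A,B}:=\sum_{n\equiv B\ (\mathrm{mod}\ A)}a(n)q^n.
\]

\begin{corollary}\label{cor:cong}
Let $\ell$ and $\Phi=\sum g_iM_i$ be as in Theorem~\ref{thm:main}, and let $g_0$ be an $\ell$-integral modular form. If $\ov{(g_0+\Phi)}\big|S_{A,B}=0$, then
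\[
\Big(\sum_{i=1}^h\ov{\sigma_{M_i}(n)}\;\ov{g_i}\Big)\Big|S_{A,B+n}=0\qquad\text{for all }n\ge1.
\]
\end{corollary}

Our first application shows that the analogue of Treneer's theorem can fail completely for mixed mock modular forms.

\begin{theorem}\label{thm:su}
Suppose that $\ell$ is an odd prime. Then every arithmetic progression contains infinitely many $n$ with $\su(n)\not\equiv0\pmod\ell$.
\end{theorem}

The prime $2$ has to be excluded, since Bryson, Ono, Pitman and Rhoades \cite{BOPR} found infinitely many progressions on which $\su(n)$ is even. Our second application extends the finiteness of Ramanujan congruences to mixed forms.

\begin{theorem}\label{thm:finite}
Let $M$ be a mock theta function with $\sigma_M\ne0$ which is $\ell$-integral for all large $\ell$. Let $g_0$ and $g$ be modular forms with integer coefficients, and suppose that $g$ is neither constant nor a linear combination of unary theta series. Then $g_0+gM$ has a Ramanujan congruence at only finitely many primes.
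\end{theorem}

This applies, for instance, to the number of partitions without consecutive parts \cite{And05}. It also applies to the rank two Vafa--Witten invariants of $\mathbb P^2$, whose generating functions are class number series divided by $\eta^6$ \cite{VW}.

The proof of Theorem~\ref{thm:main} runs as follows. By duality, a relation among mock theta functions yields solutions of $\sum\ov{g_i}u_i=0$ in power series which are supported, modulo many primes, on a translate of the negatives of the squares. Diamond operators show that these solutions have many terms. This resembles the setting of the inverse large sieve problem (see \cite{CMPY}), but we do not need an inverse theorem. It is enough to prove that there are very few such solutions. This produces a finite-dimensional space which is stable under $q\mapsto q^{r^2}$, and then a solution whose support is stable under a dilation. Such a solution cannot exist, because a negative number is not a square.

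Section~\ref{sec:back} collects the tools, and Sections~\ref{sec:count} and \ref{sec:prop} carry out this argument. The last two sections contain the proofs of the theorems.

\section{Background}\label{sec:back}

From now on $\ell$ is odd. We use the operators
\[
\Theta:=q\frac d{dq},\qquad\Big(\sum a(m)q^m\Big)\Big|U_n:=\sum a(nm)q^m,\qquad F|V_n:=F(q^n).
\]

We need two facts about forms of integral weight. The first is Sturm's theorem \cite{Stu}: if $G\in M_k(\Gamma_1(N))$ is holomorphic and $\ell$-integral, and $\ov G\ne0$, then $\ov G$ has order at most $kN^2$ in $q$. The second is the $q$-expansion principle of Deligne and Rapoport \cite[VII, Cor.~3.12]{DR}.

\begin{lemma}\label{lem:DR}
Let $G$ be an $\ell$-integral form of integral weight on $\Gamma(N)$. Suppose that $\ell^m\,\|\,N$ and that $\gamma\in\Gamma_0(\ell^m)$. Then $G|\gamma$ is $\ell$-integral, and $\ov{G|\gamma}=0$ if and only if $\ov G=0$.
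\end{lemma}

If $G$ has integral weight on $\Gamma_1(N)$, then $G|S_{A,c}$ is modular on $\Gamma_1(NA^2)$. Let $\gamma\in\Gamma_0(NA^2)$ have lower right entry $\delta$. For $x\in\Z$ we have
\[
\begin{pmatrix}1&x/A\\0&1\end{pmatrix}\gamma=\gamma'\begin{pmatrix}1&\delta^2x/A\\0&1\end{pmatrix},
\]
where $\gamma'\in\Gamma_0(N)$ has lower right entry $\equiv\delta\pmod N$. Therefore
\begin{equation}\label{eq:diamond}
(G|S_{A,c})\big|\gamma=(G|\gamma)\big|S_{A,\delta^{-2}c}.
\end{equation}
With Lemma~\ref{lem:DR}, this gives the principle used by Radu \cite{Radu}:
\begin{equation}\label{eq:radu}
\text{if }G|\gamma=G\text{ and }\ov G|S_{A,c}=0,\quad\text{then }\ov G|S_{A,\delta^{-2}c}=0.
\end{equation}

Let $\F$ be a finite field of characteristic $\ell$, large enough to contain the coefficients of the reductions under discussion. Put $K:=\F((q))$, and let $\cF$ be the field of elements of $K$ which are algebraic over $\F(\ov j)$.

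\begin{lemma}\label{lem:field}
The following are true.
\begin{enumerate}
\item If $G$ is an $\ell$-integral modular form and $\ov G\in K$, then $\ov G\in\cF$.
\item $\cF$ is stable under $U_n$ and $V_n$ for all $n$, and under $S_{n,c}$ for $\ell\nmid n$.
\item If $F\in\cF$, then the set $\{F|U_\ell^a:a\ge0\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
An $\ell$-integral modular function satisfies a polynomial relation with $j$, which can be scaled to have non-zero reduction. Its reduction is therefore algebraic over $\F(\ov j)$. Since $\ov{E_{12(\ell-1)}}=1$, we obtain (1) by applying this to $E_{12(\ell-1)}/\Delta^{\ell-1}$ and to $G^{24}/\Delta^{2k}$, where $k$ is the weight of $G$.

In particular, the non-constant series $\ov j(q^n)$ and $\ov j(\zeta q)$, for $\zeta\in\ov\F{}^\times$, are algebraic over $\F(\ov j)$. This gives (2) for $V_n$, and for $S_{n,c}$ and $U_n$ when $\ell\nmid n$.

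It remains to treat $U_\ell$, for which we use the standard argument behind Christol's theorem. The expression $F\,dq/q=(F/\Theta\ov j)\,d\ov j$ is a differential of the function field $\F(\ov j,\Theta\ov j,F)$. The Cartier operator acts on it as $U_\ell$, followed by the extraction of $\ell$-th roots of the coefficients. It preserves the finite set of differentials whose poles are bounded by a given effective divisor. This proves (3) and completes the proof of (2).
\end{proof}

Let $M$ be an $\ell$-integral mock theta function, and let $N$ be a multiple of $4\ell$, of each $4d$, and of the period of each $\psi_d$. If $r\equiv\pm1\pmod N$ is prime, then every $d$ is a square modulo $r$. So $M|S_{r,c}$ has no non-holomorphic part when $\leg{-c}r=-1$. If $r\equiv1\pmod N$, the same is true of $M|S_{r,0}-r^{\kappa-1/2}M|V_{r^2}$. Thus $m=\ov M$ satisfies
\begin{align}
m|S_{r,c}&\in\cF&&\text{for primes }r\equiv\pm1\ (\mathrm{mod}\ N)\text{ and }\leg{-c}r=-1,\label{eq:Q1}\\
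m|S_{r,0}-m|V_{r^2}&\in\cF&&\text{for primes }r\equiv1\ (\mathrm{mod}\ N).\label{eq:Q2}
\end{align}
These are the only properties of mock theta functions needed for the central step.

\begin{proposition}\label{prop:main}
Suppose that $4\ell\mid N$ and that $k$ is a positive integer. Let $G_1,\dots,G_h\in M_k(\Gamma_1(N))$ be $\ell$-integral holomorphic forms whose reductions lie in $K$ and are linearly independent over $\F$. Suppose that $m_1,\dots,m_h\in K$ satisfy \eqref{eq:Q1} and \eqref{eq:Q2}, and that $\sum\ov{G_i}\,m_i\in\cF$. Then every $m_i$ lies in $\cF$.
\end{proposition}

Finally, we need a version of Gallagher's larger sieve \cite{Gal}. Write $\square_n:=\{-x^2:x\in\Z/n\Z\}$. For $E\subseteq\Z$ and an odd prime $r$, define
\[
\nu_r(E):=\#\{a\in\Z/r\Z:\ a+e\in\square_r\text{ for all }e\in E\}.
\]

\begin{lemma}\label{lem:sieve}
Let $Y$ be large and put $s:=\lceil8\log\log Y\rceil$. Suppose that $E\subseteq[0,Y^{30}]$ and that $|E|\ge Y/\log^3Y$. Then
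\begin{enumerate}
\item $\sum_{r\le Y}\nu_r(E)\ll Y\log^2Y$;
\item $\nu_r(E)<s$ for all but $O(Y/\log^4Y)$ primes $r\le Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_r$ be the image of $E$ modulo $r$. At least $|E|^2/|E_r|-|E|$ ordered pairs of distinct elements of $E$ are congruent modulo $r$, and each difference has $O(\log Y)$ prime factors. Hence
\begin{equation}\label{eq:larger}
\sum_{r\le Y}\Big(\frac1{|E_r|}-\frac1{|E|}\Big)\ll\log Y.
\end{equation}
We also have
\[
\nu_r(E)\,(|E_r|-1)^2\le\sum_{a\bmod r}\Big(\sum_{e\in E_r}\leg{a+e}r\Big)^2\le r|E_r|.
\]
So $\nu_r(E)\le4r/|E_r|$, and (1) follows from \eqref{eq:larger}.

If $\nu_r(E)\ge s$, then $E_r$ lies in $s$ distinct translates $\square_r-a_i$. Weil's bound for character sums gives
\[
|E_r|\le s+2^{-s}\sum_{x\bmod r}\prod_{i=1}^s\Big(1+\leg{-x-a_i}r\Big)\le s+2^{-s}r+s\sqrt r\le\frac Y{\log^5Y}.
\]
Such a prime contributes $\gg(\log^5Y)/Y$ to \eqref{eq:larger}, which proves (2).
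\end{proof}

\section{Counting solutions supported on squares}\label{sec:count}

In this section and the next we fix the data of Proposition~\ref{prop:main}, and all constants may depend on them. A \emph{solution} is a vector $u=\sum_eu(e)q^e\in K^h$ with
\[
\ov{G_1}u_1+\dots+\ov{G_h}u_h=0.
\]
Its support is $\supp u:=\{e:u(e)\ne0\}$, and its order is the least element of the support. Let $\cU$ be the set of solutions of order $0$. It is compact, since $\F$ is finite.

Put $K_n:=\F((q^n))$. Let $W\subseteq K^h$ be a $K_n$-subspace, and let $W^{\ge a}$ consist of its elements of order at least $a$. This is a lattice over $\F[[q^n]]$, so
\begin{equation}\label{eq:orders}
\dim_\F W^{\ge a}/W^{\ge a+n}=\dim_{K_n}W,\qquad\dim_\F W^{\ge a}/W^{\ge a+1}\le h.
\end{equation}
If the orders of the non-zero elements of $W$ occupy exactly $t$ classes modulo $n$, it follows that $t\le\dim_{K_n}W\le ht$.

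The next lemma is the only point in the proof of Proposition~\ref{prop:main} at which we use the transformation law of the $G_i$.

\begin{lemma}\label{lem:transfer}
Suppose that $(n,N)=1$, that $E\subseteq\Z/n\Z$, and that $L>hkN^2n^4|E|$. Suppose that there is a $u\in\cU$ such that $\supp u\cap[0,L)$ reduces into $E$ modulo $n$. Then for every $v$ prime to $n$ there is a non-zero solution whose whole support reduces into $v^2E$.
\end{lemma}

\begin{proof}
Let $B(E)$ be the matrix with entries $G_i|S_{n,b-c}$, whose rows are indexed by $b\in\Z/n\Z$ and whose columns are indexed by the pairs $(i,c)$ with $c\in E$. Let $u'$ be the truncation of $u$ to exponents less than $L$. The vector $x:=(u'_i|S_{n,c})$ has order $0$, and $\ov{B(E)}x=O(q^L)$. By Cramer's rule, every minor of $\ov{B(E)}$ of size $h|E|$ is $O(q^L)$. These minors are reductions of forms in $M_{hk|E|}(\Gamma_1(Nn^2))$, so they vanish by Sturm's theorem.

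Choose $\gamma\in\Gamma_0(Nn^2)$ with $\delta\equiv1\pmod N$ and $\delta v\equiv1\pmod n$. By \eqref{eq:diamond}, $\gamma$ carries $B(E)$ to $B(v^2E)$, up to the order of the rows and columns. Lemma~\ref{lem:DR} now shows that the columns of $\ov{B(v^2E)}$ are linearly dependent.

Choose integer representatives for the classes, and multiply each entry of this matrix by $q^{c-b}$. The rank is unchanged and the entries now lie in $K_n$. If $(x_{i,c})$ is a non-zero kernel vector over $K_n$, then $\big(\sum_cq^cx_{i,c}\big)_i$ is the required solution.
\end{proof}

\begin{lemma}\label{lem:many}
For all large $L$, every $u\in\cU$ has $|\supp u\cap[0,L)|\ge L^{1/10}$.
\end{lemma}

\begin{proof}
Choose $L_0$ so that the $\ov{G_i}$ are linearly independent modulo $q^{L_0}$. Then the two least elements of the support of a non-zero solution differ by less than $L_0$.

Let $\mu:=|\supp u\cap[0,L)|$, and choose a prime $r$ with $2\mu^2L_0+N<r\ll\mu^2$. Let $E$ be the image of $\supp u\cap[0,L)$ modulo $r$. There are at most $2\mu^2L_0$ classes $v$ for which two elements of $v^2E$ differ by one of $1,\dots,L_0-1$. So for some $v$ prime to $r$, no non-zero solution is supported on $v^2E$. By Lemma~\ref{lem:transfer} we have $L\le hkN^2r^4\mu\ll\mu^9$.
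\end{proof}

From now on $Q$ denotes a squarefree product of primes $\equiv1\pmod N$. Let $\cS_Q$ be the $K_Q$-space of solutions whose support reduces into $\square_Q$. Call $(a,u)\in\Z\times\cU$ a \emph{$Q$-pair} if $q^au\in\cS_Q$, and let $t(Q)$ be the number of classes $a\bmod Q$ which occur in $Q$-pairs. By \eqref{eq:orders},
\begin{equation}\label{eq:dimS}
\dim\cS_Q\le h\,t(Q).
\end{equation}
Our goal is to find $Q$ for which $t(Q)$ is much smaller than the number of prime factors of $Q$.

Let $Q_Y$ be the product of the primes $r\le Y$ with $r\equiv1\pmod N$, so that $\log Q_Y\asymp Y$. Put
\[
L_Y:=\exp\big(Y/(\log\log Y)^3\big).
\]
Let $P(Y)$ be the number of values taken by $(a\bmod Q_Y,\ u\bmod q^{L_Y})$ as $(a,u)$ runs over the $Q_Y$-pairs.

\begin{lemma}\label{lem:P}
We have $\log P(Y)\ll Y\log\log Y/\log Y$.
\end{lemma}

\begin{proof}
Let $s$ be as in Lemma~\ref{lem:sieve}. Let $D(Y)$ be the largest number of integers in a half-open interval of length $L_Y$ which occur as the first entry of a $Q_Y$-pair. For $a$ in a fixed class modulo $Q_Y$, the truncations $u\bmod q^{L_Y}$ lie in an $\F$-space of dimension at most $hD(Y)$, by \eqref{eq:orders}. Therefore
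\begin{equation}\label{eq:PD}
P(Y)\le t(Q_Y)\,|\F|^{hD(Y)}.
\end{equation}

\emph{Step 1: a bound for $t(Q_Y)$.} By Lemma~\ref{lem:many}, the support of each $u\in\cU$ contains a set $E\subseteq[0,Y^{10})$ with $\lceil Y/\log^3Y\rceil$ elements. There are $\exp(O(Y/\log^2Y))$ such sets. By Lemma~\ref{lem:sieve}(2), each of them allows at most
\[
\prod_{r\mid Q_Y}\nu_r(E)\le s^{\pi(Y)}\,Y^{O(Y/\log^4Y)}
\]
classes $a$. Hence
\begin{equation}\label{eq:tQ}
\log t(Q_Y)\ll\frac{Y\log\log Y}{\log Y}.
\end{equation}
In view of \eqref{eq:PD}, it remains to prove that $D(Y)\le Y^{o(1)}$.

\emph{Step 2: supports do not overlap much.} Suppose that $(a_1,u^{(1)}),\dots,(a_s,u^{(s)})$ are $Q_Y$-pairs, where the $a_i$ are distinct and lie in an interval of length $L_Y$. We claim that
\begin{equation}\label{eq:overlap}
\Big|[0,Y^{30})\cap\bigcap_{i=1}^s\supp u^{(i)}\Big|<Y.
\end{equation}
Suppose not, and call this set $E$. The primes which divide some $a_i-a_{i'}$ with $i\ne i'$ have product at most $L_Y^{s^2}=e^{o(Y)}$. The exceptional primes in Lemma~\ref{lem:sieve}(2) also have product $e^{o(Y)}$. So there is a prime $r\mid Q_Y$ with $\nu_r(E)<s$ modulo which the $a_i$ are distinct. This is impossible.

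\emph{Step 3: a first bound for $D(Y)$.} Define $Z$ by $L_Z=Y^{30}$. Then $Z=(\log Y)^{1+o(1)}$, and \eqref{eq:tQ} gives
\[
\log t(Q_Z)\ll\log Y\cdot\frac{(\log\log Z)^4}{\log Z},\qquad\text{so that}\qquad t(Q_Z)\le Y^{o(1)}.
\]
Since $L_Z\le Q_Z$, we also have $D(Z)\le t(Q_Z)\le Y^{o(1)}$.

Every $Q_Y$-pair is a $Q_Z$-pair. By \eqref{eq:overlap}, among $Q_Y$-pairs with distinct first entries in an interval of length $L_Y$, fewer than $s$ can have the same truncation $u\bmod q^{L_Z}$. Thus $D(Y)\le sP(Z)$. Using \eqref{eq:PD} at $Z$, we find that
\begin{equation}\label{eq:Dweak}
hD(Y)\le\exp(Y^{1/2})\qquad\text{for all large }Y.
\end{equation}

\emph{Step 4: a second bound for $D(Y)$.} Put $d:=\lceil\exp(Z^{1/2})\rceil$. Then $hD(Z)\le d$ by \eqref{eq:Dweak}, and $(sd)^s=Y^{o(1)}$. Suppose that $D(Y)>sd\,t(Q_Z)$. Then there are $sd$ $Q_Y$-pairs whose first entries are distinct, lie in an interval of length $L_Y$, and are congruent modulo $Q_Z$. The truncations modulo $q^{L_Z}$ of their second entries lie in an $\F$-space $W$ of dimension at most $d$.

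We choose disjoint sets $I_1,\dots,I_J$ of integers in $[0,L_Z)$, where $J:=\lfloor Y^2\rfloor$. Once $I_1,\dots,I_{i-1}$ have been chosen, let $C_i$ be the complement of their union. Take $I_i\subseteq C_i$, with $|I_i|\le d$, such that every element of $W$ which vanishes on $I_i$ vanishes on $C_i$.

By Lemma~\ref{lem:many}, each of our $sd$ truncations has at least $Y^3>dJ$ terms. So its support meets every $C_i$, and hence every $I_i$. For each $i$, therefore, some $s$ of these supports share an element of $I_i$. It follows that some $s$ of them share at least $J/(sd)^s\ge Y$ elements, which contradicts \eqref{eq:overlap}. Hence $D(Y)\le sd\,t(Q_Z)\le Y^{o(1)}$.
\end{proof}

\begin{lemma}\label{lem:slow}
For large $X$ there is a $Q$ with $\gg X/\log X$ prime factors and with $t(Q)\le X^{o(1)}$.
\end{lemma}

\begin{proof}
For $i=1,2$ put $Y_i:=(\log X)(\log\log X)^{i/3}$. Then
\[
L_{Y_1}\ge X^{10},\qquad L_{Y_2}\ge(XQ_{Y_1})^6,\qquad P(Y_i)\le X^{o(1)},
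\]
where the last estimate comes from Lemma~\ref{lem:P}.

Let $r\equiv1\pmod N$ be a prime in $(X/2,X]$. Then $t(Q_{Y_1}r)$ is at most the sum of $\nu_r(\supp u\cap[0,X^{10}))$ over the $P(Y_1)$ values of $(a\bmod Q_{Y_1},\,u\bmod q^{L_{Y_1}})$. By Lemmas~\ref{lem:many} and \ref{lem:sieve}(1),
\[
\sum_rt(Q_{Y_1}r)\le X^{1+o(1)}.
\]
Hence $\gg X/\log X$ of these primes satisfy $t(Q_{Y_1}r)\le X^{1/5}$. Call them good, and let $Q$ be the product of $Q_{Y_2}$ and the good primes.

Let $(a,u)$ and $(a',u')$ be $Q$-pairs with $a\equiv a'\pmod{Q_{Y_2}}$ and $u\equiv u'\pmod{q^{L_{Y_2}}}$. We will show that $a\equiv a'\pmod r$ for each good prime $r$. This gives $t(Q)\le P(Y_2)$, which proves the lemma.

Put $n:=Q_{Y_1}r$. The set $\supp u\cap[0,L_{Y_2})$ reduces into $(\square_n-a)\cap(\square_n-a')$, and $L_{Y_2}>hkN^2n^5$. By Lemma~\ref{lem:transfer}, for each $v$ prime to $n$ there is a non-zero solution $u''$ supported on $(\square_n-v^2a)\cap(\square_n-v^2a')$. Both $q^{v^2a}u''$ and $q^{v^2a'}u''$ lie in $\cS_n$. So $v^2(a-a')$ is the difference of two of the $t(n)$ classes which occur in $n$-pairs. If $r\nmid a-a'$, this forces $t(n)^2\ge(r-1)/2$, which is false for a good prime.
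\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

Suppose that some $m_i$ is not in $\cF$. For $\ell\nmid n$, let $\Omega_n$ be the $\cF$-subspace of $K/\cF$ spanned by the series $m_i|S_{n,c}$. It is non-zero. Let $\cT_n$ be the $K_n$-space of those $u\in K^h$ such that, for all $F_{i,c}\in\cF$,
\[
\sum_{i,c}F_{i,c}\cdot(m_i|S_{n,c})\in\cF\quad\Longrightarrow\quad\sum_{i,c}F_{i,c}\cdot(u_i|S_{n,c})=0.
\]
If $n\mid n'$, then $\Omega_n\subseteq\Omega_{n'}$ and $\cT_{n'}\subseteq\cT_n$. Every element of $\cT_n$ is a solution. By \eqref{eq:Q1}, its support reduces into $\square_p$ for each prime $p\mid n$ with $p\equiv\pm1\pmod N$. In particular $\cT_Q\subseteq\cS_Q$.

Applying $S_{n,b}$ to a relation $(F_{i,c})$ gives the relation $(F_{i,c}|S_{n,b-c})$. So the relations are spanned by those in which $q^{c-b}F_{i,c}\in K_n$ for some $b$. In the coordinates $q^{-c}(u_i|S_{n,c})\in K_n$, these give a linear system over $K_n$ of rank $hn-\dim\Omega_n$. Thus
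\begin{equation}\label{eq:dual}
\dim_{K_n}\cT_n=\dim_\cF\Omega_n.
\end{equation}

\emph{Step 1: a space which is stable under dilation.} Take the modulus of Lemma~\ref{lem:slow}, and build it up one prime at a time. By \eqref{eq:dimS} and \eqref{eq:dual}, we obtain an increasing chain of $\gg X/\log X$ spaces $\Omega_n$, all of dimension at most $X^{o(1)}$. So there are a modulus $Q$ and a prime $r\equiv1\pmod N$, with $r\nmid Q$, such that
\[
\Omega:=\Omega_Q=\Omega_{Qr}.
\]
We fix these and put $\rho:=r^2$. By \eqref{eq:Q2}, for all $n$ prime to $\ell$ we have
\begin{equation}\label{eq:V}
m_i|S_{n,c}|V_\rho\equiv m_i|S_{\rho n,\rho c}\pmod\cF.
\end{equation}
In the same way $m_i|S_{Q,c}|V_\rho\equiv m_i|S_{r,0}|S_{Q,\rho c}\pmod\cF$, and the right side lies in $\Omega_{Qr}$. So $V_\rho$ maps $\Omega$ into itself.

The map $V_\rho$ preserves linear independence in $K/\cF$. Indeed, a relation $\sum F_i\cdot(\omega_i|V_\rho)\in\cF$ with $F_1=1$ gives the relation $\sum(F_i|U_\rho)\,\omega_i\in\cF$, in which the first coefficient is again $1$. Hence $\Omega|V_\rho^a$ spans $\Omega$ for every $a\ge1$. In particular $\Omega$ is spanned by series in $q^{\rho^a}$, so it is stable under every $S_{\rho^a,c}$. We conclude that
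\begin{equation}\label{eq:stable}
\Omega_{Q\rho^a}=\Omega\qquad\text{for all }a\ge0.
\end{equation}

We note two consequences for $U_\rho$. Applying $V_\rho$ to a relation of level $n$ and using \eqref{eq:V}, we see that
\begin{equation}\label{eq:U1}
u\in\cT_{\rho n}\quad\Longrightarrow\quad u|U_\rho\in\cT_n.
\end{equation}
Since $\Omega|V_\rho$ spans $\Omega$, each $m_i$ is congruent modulo $\cF$ to an $\cF$-linear combination of the series $m_{i'}|S_{\rho Q,\rho c}$. Therefore
\begin{equation}\label{eq:U2}
u\in\cT_{\rho Q},\ u\ne0\quad\Longrightarrow\quad u|U_\rho\ne0.
\end{equation}

\emph{Step 2: a solution whose support is stable under dilation.} Let $\cX_n$ be the set of $u\in\cU$ such that $q^au\in\cT_n$ for some integer $a$. It is non-empty by \eqref{eq:dual}, and it is closed because only the class of $a$ modulo $n$ matters. By compactness, $\cX:=\bigcap_{\ell\nmid n}\cX_n$ is non-empty.

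Let $t:=\dim\Omega$. By \eqref{eq:orders}, \eqref{eq:dual} and \eqref{eq:stable}, the elements of $\cX$ have at most $t|\F|^t$ truncations modulo $q^{Q\rho^a}$. This holds for every $a$, so $\cX$ is finite.

Let $u\in\cX$. There is an integer $e_0$ such that, for every $n$ prime to $\ell$, we have $q^au\in\cT_{\rho n}$ for some $a\equiv-e_0\pmod\rho$. (If each class modulo $\rho$ failed for some $n$, then all of them would fail for the product of these $n$.) By \eqref{eq:U1} and \eqref{eq:U2}, the series $\sum_eu(\rho e+e_0)q^e$ is a power of $q$ times an element $u^*$ of $\cX$. So there is an integer $e_1\ge0$ with
\[
\rho\cdot\supp u^*+e_1\subseteq\supp u.
\]

The map $u\mapsto u^*$ of the finite set $\cX$ has a periodic point $u$. Put $E:=\supp u$. Then $RE+e_2\subseteq E$ for some power $R>1$ of $\rho$ and some integer $e_2\ge0$. With $\alpha:=e_2/(R-1)\ge0$, this says that
\begin{equation}\label{eq:dilate}
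R\cdot(E+\alpha)\subseteq E+\alpha.
\end{equation}

\emph{Step 3: the contradiction.} The set $E$ is infinite by Lemma~\ref{lem:many}, so we can fix a positive rational number $\beta\in E+\alpha$. Let $p$ be a large prime which is $\equiv-1$ modulo the product of $N$ and the numerator and denominator of $\beta$. Then $\leg{-\beta}p=-1$.

Consider the set of $b\in\Z/p\Z$ for which $b+(E+\alpha)$ reduces into $\square_p$. It has $\nu_p(E)$ elements. It is non-empty because $u\in\cX_p$, and it does not contain $0$ because $\beta\notin\square_p$. By \eqref{eq:dilate}, multiplication by $R$ permutes the image of $E+\alpha$ modulo $p$. Since $R$ is a square, it also permutes our set of $b$. So $\nu_p(E)$ is at least the multiplicative order of $R$ modulo $p$, and
\[
\nu_p(E)\ge\frac{\log p}{\log R}.
\]
This holds for $\gg Y/\log Y$ primes $p\in(Y/2,Y]$. For large $Y$ it contradicts Lemma~\ref{lem:sieve}(2), which applies to $E\cap[0,Y^{10})$ by Lemma~\ref{lem:many}. The proposition follows.\qed

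\section{Proof of Theorem~\ref{thm:main}}

We first treat a single mock theta function. The identity which we use is of the same kind as the identity of Zagier in \cite{AK} and the class number relations in \cite{BRR}.

\begin{lemma}\label{lem:pure}
Let $M$ be an $\ell$-integral mock theta function with $\ov M\in\cF$. Then $\ov{\sigma_M(n)}=0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\ov{\sigma_M(n)}\ne0$, where $n=dt^2$. For each $d'\ne d$ which occurs in the shadow, choose a prime $p\nmid2\ell n$ with $\leg{dd'}p=-1$ and apply $S_{p,-n}$. Then apply $U_n$. By Lemma~\ref{lem:field}(2), this reduces us to the case in which the non-holomorphic part of $M$ is $R_\psi(z)$, with $\ov{\psi(1)}\ne0$.

Let $\chi$ be the function modulo $\ell$ which is supported on $\pm1$, has the parity of $\psi$, and has $\chi(1)=1$. Then
\[
\theta:=\sum_{s\ge1}\chi(s)s^{\frac32-\kappa}q^{s^2}
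\]
is a holomorphic modular form of weight $2-\kappa$. Terms with negative exponent can be prescribed freely at the cusps for modular forms of weight $2$. So there is such a form $H$ for which $(M+R_\psi)\theta-H$ is a constant plus $O(y^{-1/2})$ at every cusp.

We apply holomorphic projection in weight $2$ (see \cite{IRR,Mer}). For $m\ge1$ it replaces a term $a(m,y)q^m$ by $\big(4\pi m\int_0^\infty a(m,y)e^{-4\pi my}dy\big)q^m$, and its value is a holomorphic modular form plus a multiple of $E_2$. If $m=s^2-t^2>0$ and $t>0$, then
\[
4\pi m\int_0^\infty\Gamma(1-\kappa,4\pi t^2y)e^{-4\pi my}\,dy=\Gamma(1-\kappa)\big(1-(t/s)^{2-2\kappa}\big).
\]
In both weights we find that $M\theta+\Lambda$ is a modular form plus a multiple of $E_2$, where
\[
\Lambda:=\sum_{s>t\ge1}\chi(s)\psi(t)(s-t)q^{s^2-t^2}+\frac{\psi(0)}2\sum_{s\ge1}\chi(s)s\,q^{s^2}.
\]
Since $E_2|S_{2,1}$ is modular, Lemma~\ref{lem:field} shows that $\ov\Lambda|S_{2,1}\in\cF$.

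Let $A$ be a period of $\psi$ which is divisible by $\ell$, and write $2A=\ell^bA'$ with $\ell\nmid A'$. Let $a$ run over the integers $a\ge b$ with $\ell^a\equiv1\pmod{A'}$. The class of $\ell^a-2$ modulo $2A$ does not depend on $a$ and is prime to $2A$. Let $p$ run over the primes in this class.

In the coefficient of $q^{\ell^ap}$ in $\ov\Lambda$, only the terms with $s-t=1$ and $s-t=p$ can be non-zero. The first is a constant $c_0$ which is independent of $a$ and $p$. The second is present exactly when $p<\ell^a$, and it has $t\equiv1\pmod A$ and $s\equiv-1\pmod\ell$. So the coefficient equals
\[
\begin{cases}
c_0-2\chi(-1)\ov{\psi(1)}&\text{if }p<\ell^a,\\
c_0&\text{if }p>\ell^a.
\end{cases}
\]
Hence infinitely many of the series $\ov\Lambda|S_{2,1}|U_\ell^a$ are distinct. This contradicts Lemma~\ref{lem:field}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After multiplying by a power of $\Delta$ and, if necessary, by $\sum_{n\in\Z}q^{n^2}$, we may assume that the $g_i$ are holomorphic of positive integral weight. Choose forms $G_\nu$ among them whose reductions are a basis for the $\F$-span of the $\ov{g_i}$. Write $\ov{g_i}=\sum_\nu\ov{c_{i\nu}}\,\ov{G_\nu}$ with $\ell$-integral algebraic numbers $c_{i\nu}$, and put $M'_\nu:=\sum_ic_{i\nu}M_i$. Then
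\[
\sum_\nu\ov{G_\nu}\;\ov{M'_\nu}=\ov\Phi\in\cF.
\]
Proposition~\ref{prop:main}, with $N$ sufficiently divisible, shows that each $\ov{M'_\nu}$ lies in $\cF$. By Lemma~\ref{lem:pure} we have $\sum_i\ov{c_{i\nu}}\,\ov{\sigma_{M_i}(n)}=0$ for all $\nu$ and $n$. Multiplying by $\ov{G_\nu}$ and summing over $\nu$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cong}]
The form
\[
\Phi|S_{A,B}=\sum_i\sum_{c\bmod A}(g_i|S_{A,B-c})(M_i|S_{A,c})
\]
is congruent to $-g_0|S_{A,B}$. Each $M_i|S_{A,c}$ is a mock theta function, whose shadow at $n$ is $\sigma_{M_i}(n)$ if $c\equiv-n\pmod A$ and is zero otherwise. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Deduction of Theorems~\ref{thm:su} and \ref{thm:finite}}

We need two lemmas which rule out congruences for the modular factor. The first is a familiar consequence of the theory of filtrations. For $\ell\ge5$ and a form $G$ of integral weight and of level prime to $\ell$ with $\ov G\ne0$, let $w(G)$ be the least weight in which $\ov G$ occurs at that level. By Katz \cite{Katz}, $w(G)$ is smaller than the weight of $G$ exactly when $\ov G$ is divisible by the Hasse invariant, which has weight $\ell-1$. Moreover $w(\Theta G)=w(G)+\ell+1$ whenever $\ell\nmid w(G)$.

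\begin{lemma}\label{lem:filt}
If $1\le w(G)\le\frac{\ell-1}2$ and $\ell\nmid c$, then $\ov G|S_{\ell,c}\ne0$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:radu} shows that $\ov G$ has no terms $q^n$ with $\leg n\ell=\leg c\ell$. Then
\[
\Theta^{\frac{\ell+1}2}\ov G=-\leg c\ell\Theta\ov G.
\]
This is impossible, since $w(\Theta^iG)=w(G)+i(\ell+1)$ for $0\le i\le\frac{\ell+1}2$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $G$ be an $\ell$-integral form of weight $0$ on $\Gamma_1(N)$, and let $r\ge5$ be a prime with $r\nmid\ell Nc$. If $\ov G|S_{r^a,c}=0$ for some $a\ge1$, then $\ov G$ is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:radu} we have $\ov G|S_{r,c}=0$. Consider the functions
\[
G_x(z):=G\Big(\frac{z+x}r\Big)\quad(x\in\F_r),\qquad G_\infty(z):=(G|\langle r\rangle)(rz),
\]
where $\langle r\rangle$ is the diamond operator. The group $\Gamma_1(N)$ permutes them as $\SL_2(\F_r)$ permutes $\mathbb P^1(\F_r)$. By Lemma~\ref{lem:DR}, the linear relations among their reductions form a submodule $\mathcal R$ of $\ov\F[\mathbb P^1(\F_r)]$.

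Let $I$ be the submodule of vectors whose coordinates sum to zero, and let $C$ be the submodule of constant vectors. Since $\ell$ is odd, $I/(I\cap C)$ is simple \cite{Mor}. If $\zeta$ is the reduction of $e^{2\pi i/r}$, then $\mathcal R$ contains $\sum_{x\in\F_r}\zeta^{-cx}[x]$, which lies in $I$ but not in $C$. So $\mathcal R$ contains $[1]-[0]$ plus a constant vector. Subtracting the image of this vector under an element which fixes $1$ and sends $0$ to $\infty$, we find that $[\infty]-[0]\in\mathcal R$. In other words,
\[
\ov G=\ov{G|\langle r\rangle}\,\big|V_{r^2}.
\]
By \eqref{eq:diamond} and Lemma~\ref{lem:DR}, the form $G|\langle r\rangle$ satisfies the same hypothesis as $G$. Iterating, we see that the exponents of $\ov G$ are divisible by every power of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:su}]
Let $f(q):=\sum_{n\ge0}q^{n^2}/(-q;q)_n^2$ be Ramanujan's third order mock theta function. We have the identity (see \cite{BOPR,Rho})
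\[
\sum_{n\ge1}\su(n)q^n=-\frac14f(q)+\frac1{2(q;q)_\infty}\sum_{n\in\Z}\frac{q^{n(n+1)/2}}{1+q^n}.
\]
It can be written as
\[
\Phi:=\sum_{n\ge1}\su(n)q^{24n-1}=-\frac14M_1+gM_2,
\]
where
\[
g:=\frac{\eta(48z)^2}{\eta(24z)^2},\qquad M_1:=q^{-1}f(q^{24}),\qquad M_2:=\frac{\eta(24z)}{2\eta(48z)^2}\sum_{n\in\Z}\frac{q^{12n(n+1)}}{1+q^{24n}}.
\]
The form $g=q^2+2q^{26}+\cdots$ has weight $0$ on $\Gamma_0(576)$, and its exponents are $\equiv2\pmod{24}$. In the notation of Zwegers \cite{Zwe} we have $M_2=i\mu(\frac12,\frac12;24z)$. By his work, $M_1$ and $M_2$ are mock theta functions of weight $1/2$ which are $\ell$-integral for odd $\ell$. The function $\sigma_{M_1}$ is supported on the squares, and $\sigma_{M_2}(3t^2)=-\leg{-4}t$.

If the theorem fails, then after passing to a subprogression we have $\ov\Phi|S_{24A,24B-1}=0$ for some $A$ and $B$. Corollary~\ref{cor:cong} gives
\begin{equation}\label{eq:gcong}
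\ov g\,|S_{24A,\,24B-1+3t^2}=0\qquad\text{for all odd }t\ge1.
\end{equation}

Write $24A=2^a3^bA'$ with $(A',6)=1$. Choose a class of $t$ modulo $3^bA'$ for which $c:=24B-1+3t^2$ is prime to $3A'$. Keeping this class fixed, let $t$ run over the odd classes modulo $2^a$. Then $24B-1+3t^2$ runs over all classes modulo $2^a$ which are $\equiv2\pmod8$. So \eqref{eq:gcong} gives $\ov g|S_{3^bA',c}=0$.

By \eqref{eq:radu} we may change $c$ modulo $3^b$ to any class $\equiv2\pmod3$, without changing it modulo $A'$. So $\ov g|S_{A',c}=0$. Since $g$ has no constant term, Lemma~\ref{lem:descent} allows us to remove the primes $r\ne\ell$ from $A'$ one at a time. We arrive at
\[
\ov g\,|S_{\ell^m,c}=0,\qquad\text{where }\ell^m\,\|\,A'.
\]
As $\ov g\ne0$, we must have $m\ge1$. Hence $\ell\ge5$ and $\ell\nmid c$, and \eqref{eq:radu} gives $\ov g|S_{\ell,c}=0$. The same congruence then holds for
\[
\Theta g=2g\cdot\big(2E_2(48z)-E_2(24z)\big).
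\]
The last factor is a holomorphic form of weight $2<\ell-1$ with non-zero reduction, and $\ov g$ has no zeros away from the cusps. So $w(\Theta g)=2$, and we have a contradiction to Lemma~\ref{lem:filt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose $d$ and $t_0\ge1$ with $\psi_d(t_0)\ne0$. Suppose that $\ell$ is large and that $\ov{(g_0+gM)}|S_{\ell,b}=0$. There is a $t\ge1$, congruent to $t_0$ modulo the period of $\psi_d$, such that neither $t$ nor $c:=b+dt^2$ is divisible by $\ell$. Then $\ov{\sigma_M(dt^2)}\ne0$, and Corollary~\ref{cor:cong} gives $\ov g|S_{\ell,c}=0$.

A modular form of half-integral weight with integer coefficients which has Ramanujan congruences at infinitely many primes has weight $1/2$ or $3/2$, by Choi \cite{Choi}. It is then a linear combination of unary theta series, by Wang \cite{Wang}. So we may assume that the weight $k$ of $g$ is an integer.

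Put $G:=g$ if $k\ge1$, and $G:=\Theta^{1-k}g$ if $k\le0$. By Bol's identity, $G$ is a non-zero modular form of some positive weight $k'$. Choose $m$ so that $\Delta^mG$ is holomorphic. For large $\ell$ we have $\ov G\ne0$ and $k'+12m\le\frac{\ell-1}2$, so that $w(G)=k'$. Since $\ov G|S_{\ell,c}=0$, this contradicts Lemma~\ref{lem:filt}.
\end{proof}

\end{document}
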